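# A short proof of the Luo–Zhou bound for the least Ramanujan prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zhou proved that a primitive Hecke–Maass cusp form of level $N$ and spectral parameter $t$ satisfies the Ramanujan conjecture at some unramified prime $p\ll (N(1+|t|))^{0.27332}$. We deduce a stronger bound from one contour integral and Mertens' estimate. The proof uses no sieve, mean value theorem, convexity bound or machine computation.

## 1. Introduction

Let $\phi$ be a primitive Hecke–Maass cusp form for $\Gamma_0(N)$, with any Dirichlet character, Laplace eigenvalue $\frac14+t^2$ and normalized Hecke eigenvalues $\lambda(n)$. Put
$$C=N(1+|t|).$$
A prime $p$ is a *Ramanujan prime* of $\phi$ if $p\nmid N$ and $|\lambda(p)|\le 2$.

This is equivalent to the condition $|\alpha_p|=|\beta_p|=1$ on the Satake parameters. Indeed, after division by a square root of the value of the character at $p$, they are the roots of $X^2\pm|\lambda(p)|X+1$.

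### Previous results

The main theorem of Luo and Zhou [LZ] states that $\phi$ has a Ramanujan prime
$$p\ll C^{0.27332},\tag{1}$$
with an absolute implied constant. Their proof follows work of Kowalski, Lau, Soundararajan and Wu [KLSW] and of Matomäki [Ma]. It has four steps.

1. A sum of coefficients of the Gelbart–Jacquet lift over squarefree integers is bounded above, using convexity and the $GL_3\times GL_3$ Rankin–Selberg convolution.
2. That sum is bounded below by the corresponding sum for a model multiplicative function.
3. The model sum is evaluated by Matomäki's mean value theorem, in terms of the solution of a differential-difference equation.
4. The first zero of that solution, about $3.65887$, is located by computer.

To my knowledge, neither a simpler proof nor a better exponent has appeared. In 2026, Huang and Zhao [HZ] used the same method to show that two forms have a common Ramanujan prime $p\ll(C_1C_2)^{0.447374}$. The paper [LZ] also contains a separate theorem on the density of Ramanujan primes, which we do not treat.

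### What is new

We replace all four steps by one application of the explicit formula.

**Theorem 1.** *Every $\phi$ as above has a Ramanujan prime*
$$p\ll C^{1/4}(\log 3N)^2,$$
*with an absolute implied constant.*

Since $(\log 3N)^2\ll N^{0.02}$, this implies (1) in full. The proof is in Section 3. Changing one auxiliary function in it gives a further improvement, proved in Section 4.

**Theorem 2.** *Every $\phi$ has a Ramanujan prime $p\ll C^{0.227}$. Any two such forms have a common Ramanujan prime $p\ll (C_1C_2)^{0.393}$. The implied constants are absolute.*

Our test functions come from the unconditional discriminant bounds of Odlyzko and Poitou [Od, Po]. See Miller [Mi] for other automorphic applications of that positivity method. Comparing the small primes with the pole of a logarithmic derivative is the strategy that Li [Li] and Zaman [Za] use for the least non-split prime in a number field. They work with an inequality of Heath-Brown's type derived from convexity. The contribution here is to apply the Odlyzko–Poitou functions to $L(s,\phi\times\bar\phi)$, which makes the proof of (1) short and also improves the exponent.

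## 2. Standard facts

Let $L(s)=L(s,\phi\times\bar\phi)$ be the Rankin–Selberg $L$-function, including its ramified Euler factors, and let $q$ be its conductor. Let $\kappa\in\{0,1\}$ be the weight of $\phi$. With $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, put
$$\gamma(s)=\Gamma_{\mathbb R}(s)^2\,\Gamma_{\mathbb R}(s+\kappa+2it)\,\Gamma_{\mathbb R}(s+\kappa-2it),\qquad \xi(s)=q^{s/2}\gamma(s)L(s).$$
We use the following facts. They hold for every $\phi$, dihedral or not.

**(A) Euler product.** For $\Re s>1$ we have $L(s)\neq0$ and
$$-\frac{L'}{L}(s)=\sum_{n\ge2}\frac{b(n)}{n^s},$$
with absolute convergence. Here $b(n)\ge0$ for all $n$, and $b(p)=|\lambda(p)|^2\log p$ for $p\nmid N$. See [RS, §2], and [HR, Lemma a] for nonnegativity including the ramified primes.

**(B) Functional equation.** The function $\xi$ has simple poles at $0$ and $1$, the function $s(1-s)\xi(s)$ is entire of order one, and $\xi(s)=\pm\xi(1-s)$. See [RS, §2] or [IK, §§5.11–5.12]. By (A), all zeros of $\xi$ lie in $0\le\Re s\le1$.

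**(C) Size of the parameters.** We have $q\le N^2$ and $|\Im t|\le\frac14$. The first is a local conductor computation, the case $n=2$ of the bound $q\le N^{2n-2}$ for $GL_n$ in [BH]. The second is Selberg's $3/16$ theorem [Se]. Luo and Zhou use the same conductor bound and a stronger bound for $\Im t$.

The only fact we need about primes is Mertens' estimate
$$\sum_{p<y}\frac{\log p}{p+1}=\log y+O(1)\qquad(y\ge1).\tag{2}$$

## 3. Proof of Theorem 1

Call $w:\mathbb R\to[0,1]$ a *kernel* if it is even, continuous, zero outside $[-1,1]$, smooth on $[0,1]$, and satisfies
$$w(0)=1,\qquad \widehat w(\tau):=\int_{\mathbb R}w(v)\cos(\tau v)\,dv\ge0\quad(\tau\in\mathbb R).$$
Write $W(a)=\int_0^a w(v)\,dv$. For Theorem 1 we need only the triangle
$$w(v)=\max(1-|v|,0),\qquad \widehat w(\tau)=\Big(\frac{\sin(\tau/2)}{\tau/2}\Big)^2.$$
Unless otherwise indicated, implied constants depend only on $w$.

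**Proposition.** *For every kernel $w$ and every $T\ge1$,*
$$\sum_{p\nmid N}\frac{|\lambda(p)|^2\log p}{p+1}\,w\Big(\frac{\log p}{T}\Big)\le T\,W(1)+\frac12\log C+O(1).\tag{3}$$

**Proof.** *The test function.* Define the entire function
$$\Phi(s)=\int_{\mathbb R}\frac{w(u/T)}{\cosh(u/2)}\,e^{(s-1/2)u}\,du=\Phi(1-s).$$
Integrating by parts twice on $[-T,0]$ and on $[0,T]$ gives
$$\Phi(\sigma+i\tau)\ll_T(1+\tau^2)^{-1}\qquad(-\tfrac12\le\sigma\le\tfrac32).\tag{4}$$
For $\sigma=\frac34$, the bound (4) is uniform in $T\ge1$. This is because the continuous function $w(u/T)e^{u/4}/\cosh(u/2)$ and its first two derivatives are $O(e^{-|u|/4})$ on each of the two intervals.

By Fourier inversion, on any of these vertical lines and for any $n\ge1$,
$$\frac1{2\pi i}\int_{(\sigma)}\Phi(s)\,n^{-s}\,ds=\frac{2}{n+1}\,w\Big(\frac{\log n}{T}\Big).\tag{5}$$
For $n=1$ the right side equals $1$.

Pairing $u$ with $-u$ in the definition of $\Phi$ gives
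$$\Re\Phi(i\tau)=\Re\Phi(1+i\tau)=\int_{\mathbb R}w(u/T)\cos(\tau u)\,du\ge0 .$$
In particular $\Phi(0)=\Phi(1)=2TW(1)$. The harmonic function $\Re\Phi$ is thus nonnegative on both edges of the strip $0\le \Re s\le1$, and by (4) it tends to $0$ at infinity in the strip. By the minimum principle it is nonnegative throughout the strip. Hence
$$\Re\Phi(\rho)\ge0\quad\text{for every zero $\rho$ of $\xi$.}\tag{6}$$

*The contour integral.* Integrate $\Phi\,\xi'/\xi$ around the rectangle $-\frac12\le\Re s\le\frac32$, $|\Im s|\le H$. As usual, let $H\to\infty$ through heights at which $\xi'/\xi\ll_\phi\log^2H$ on the horizontal sides (see [IK, Proposition 5.7]). By (4), those sides contribute nothing in the limit. By the functional equation, the two vertical sides contribute equally. Therefore
$$\sum_\rho\Phi(\rho)-4TW(1)=\frac1{2\pi i}\int_{(3/2)}\Big(\log q+2\frac{\gamma'}{\gamma}(s)+2\frac{L'}{L}(s)\Big)\Phi(s)\,ds,\tag{7}$$
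where zeros are counted with multiplicity.

We evaluate the first and third terms on the right by (5) and (A). For the second, move the line to $\Re s=\frac34$. By (C), all four arguments of $\Gamma_{\mathbb R}$ keep real part at least $\frac14$. So no pole is crossed, and Stirling's formula gives
$$\frac{\gamma'}{\gamma}\Big(\frac34+i\tau\Big)=\log(1+|t|)+O\big(\log(2+|\tau|)\big).$$
By (5) with $n=1$ and the uniform case of (4), the second term contributes $2\log(1+|t|)+O(1)$. Thus (7) becomes
$$\sum_\rho\Phi(\rho)+4\sum_{n\ge2}\frac{b(n)}{n+1}\,w\Big(\frac{\log n}{T}\Big)=4TW(1)+\log q+2\log(1+|t|)+O(1).$$
Take real parts. By (6) we may discard the zeros, and by (A) we may discard every $n$ other than the primes $p\nmid N$. Since $q\le N^2$, dividing by $4$ gives (3). $\square$

**Proof of Theorem 1.** Splitting at $z=\log 3N$ and using (2), we have
$$\sum_{p\mid N}\frac{\log p}{p+1}\le\log z+O(1)+\frac{\log N}{z}\le\log\log 3N+O(1).$$
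So (2) and partial summation give, for $y\ge2$ and $T\ge\log y$,
$$\sum_{p<y,\ p\nmid N}\frac{\log p}{p+1}\,w\Big(\frac{\log p}{T}\Big)\ge T\,W\Big(\frac{\log y}{T}\Big)-\log\log 3N-O(1).\tag{8}$$

Suppose that $y\ge2$ and that $\phi$ has no Ramanujan prime below $y$. Then $|\lambda(p)|^2>4$ for every prime in (8). Comparing (8) with (3), we obtain for $T\ge\max(1,\log y)$
$$4T\,W\Big(\frac{\log y}{T}\Big)-T\,W(1)\le\frac12\log C+4\log\log 3N+O(1).\tag{9}$$
Take the triangle kernel and $T=2\log y$. Since $W(\frac12)=\frac38$ and $W(1)=\frac12$, this reads
$$3\log y-\log y\le\frac12\log C+4\log\log 3N+O(1).$$
Hence $y\ll C^{1/4}(\log 3N)^2$. So a Ramanujan prime exists, and the least one satisfies this bound. $\square$

This completes the proof of the Luo–Zhou theorem (1).

## 4. Proof of Theorem 2

Let $g(v)=\cos\pi v$ for $|v|\le\frac12$, and $g(v)=0$ otherwise. We use Odlyzko's function $w=2\,g*g$, given by
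$$w(v)=(1-|v|)\cos\pi v+\frac{\sin\pi|v|}{\pi}\qquad(|v|\le1).$$
We have $w\ge0$ because $g\ge0$. Also $\widehat w=2\widehat g^{\,2}\ge0$, and hence $w\le w(0)=1$. So $w$ is a kernel. For $0\le a\le1$,
$$W(a)=\frac{(1-a)\sin\pi a}{\pi}+\frac{2(1-\cos\pi a)}{\pi^2},$$
so that
$$W\Big(\frac13\Big)=\frac{\sqrt3}{3\pi}+\frac1{\pi^2},\qquad W\Big(\frac12\Big)=\frac1{2\pi}+\frac2{\pi^2},\qquad W(1)=\frac4{\pi^2}.$$

*One form.* Take $T=3\log y$ in (9). The left side is $\frac{4\sqrt3}{\pi}\log y$, so
$$y\ll C^{\pi/(8\sqrt3)}(\log 3N)^{\pi/\sqrt3}\ll C^{0.227},$$
because $\pi/(8\sqrt3)=0.2267\ldots$.

*Two forms.* Suppose that $\phi_1$ and $\phi_2$ have no common Ramanujan prime below $y\ge2$. Then $|\lambda_1(p)|^2+|\lambda_2(p)|^2>4$ for all $p<y$ with $p\nmid N_1N_2$. Take $T=2\log y$, add the inequalities (3) for the two forms, and use (8) with $N_1N_2$ in place of $N$. This gives
$$\frac4\pi\log y=T\Big(4W\Big(\frac12\Big)-2W(1)\Big)\le\frac12\log(C_1C_2)+4\log\log(3N_1N_2)+O(1).$$
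Hence
$$y\ll(C_1C_2)^{\pi/8}(\log 3N_1N_2)^{\pi}\ll(C_1C_2)^{0.393},$$
because $\pi/8=0.3926\ldots$. $\square$
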